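# The Weak Coupling Threshold and a Doubly Exponential Curse of Dimensionality for FBSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of strong coupling in high dimension for the uniformly elliptic forward-backward stochastic differential equation (FBSDE) with diffusion matrix $\sigma(Y)I$, no drift and no driver. For every smooth, positive, non-constant $\sigma$ there is a sharp transition, located exactly at the classical weak coupling condition. Below it, the terminal loss of the deep BSDE method controls the error with a dimension-free constant, and $Y_0$ can be approximated from a dimension-free number of evaluations of the terminal function. Anywhere above it, the optimal randomized algorithm needs $\exp(\exp(\Theta(d)))$ evaluations for a fixed accuracy, and a loss of $\exp(-e^{cd})$ is compatible with an error of order one. The cause is a viscous shock that stays sharp over exponentially many scales while it focuses at a point. For a block diagonal diffusion matrix, even a space-time average of the solution needs $e^{cd}$ evaluations.

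*Keywords:* deep BSDE, strongly coupled FBSDE, a-posteriori estimate, curse of dimensionality, information-based complexity

*MSC 2020:* 60H10, 65C30, 65Y20, 35K59, 68T07

## 1 Introduction

This paper concerns the numerical approximation, in large dimension $d$, of the coupled FBSDE

$$X_t=\int_0^t\sigma(Y_s)\,dW_s,\qquad Y_t=g(X_T)-\int_t^TZ_s\,dW_s. \tag{1}$$

Here $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)$, $\sigma$ is a positive scalar function, and $g\colon\mathbb R^d\to[-1,1]$ is smooth. A solution is an adapted, square integrable triple $(X,Y,Z)$. The associated PDE is the nonlinear heat equation $v_t=\frac12\sigma(v)^2\Delta v$. Diffusion matrices of this form appear in the test cases of [5, 7], and a lower bound for (1) applies to every class of FBSDEs that contains it.

There are two classical routes to well-posedness. Antonelli [2] uses a contraction, which requires a short horizon or weak coupling. If $H_\sigma$ and $H_g$ are the Lipschitz constants of $\sigma$ and $g$, the contraction argument for (1) works when

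$$H_\sigma H_g\sqrt{dT}<1. \tag{2}$$

Ma, Protter and Yong [19] and Delarue [12] use ellipticity instead and need no such condition.

The numerical theory has developed along the same lines. The deep BSDE method of E, Han and Jentzen [13] minimizes the mismatch in the terminal condition. That this loss controls the error was shown by Bender and Steiner [6] for decoupled equations, and by Han and Long [16] and Negyesi, Huang and Oosterlee [21] under weak coupling or monotonicity. Andersson, Andersson and Oosterlee [1] observed a failure under strong coupling. Bender and Flierl [5], whose work is our starting point, replaced weak coupling by ellipticity and smoothness. Their constant depends on $d$ and on derivatives of the PDE solution. Since the method is meant for large $d$, this leaves open whether weak coupling can be dropped at a cost that is moderate in the dimension, for this method or for any other.

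For semilinear heat equations, polynomial cost is known on arbitrary horizons. This is due to Hutzenthaler et al. [17] and, for gradient-dependent nonlinearities, to Beretti et al. [8]. The negative result of Hutzenthaler and Nguyen [22] concerns one particular scheme.

We show that for (1) the answer is negative, and that (2) is the exact threshold. Let $\kappa$ be a bound for the left-hand side of (2).

- If $\kappa<1$, the complexity and the a-posteriori constant are bounded in $d$.
- If $\kappa>1$, the complexity over all randomized algorithms is doubly exponential in $d$, and the a-posteriori constant is at least doubly exponential.

The lower bounds are the main contribution. They hold for every non-constant $\sigma$, every $T>0$, and smooth radial data whose derivatives tend to zero as $d\to\infty$. We are not aware of an earlier lower bound of this kind for a uniformly parabolic equation with smooth coefficients.

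The mechanism is as follows. In the variable $s=|x|^2/(2d)$, radial solutions satisfy

$$v_t=\tfrac12\sigma(v)^2\Big(v_s+\frac{2s}{d}\,v_{ss}\Big).$$

This is a conservation law with viscosity of order $1/d$, and $\kappa>1$ allows a shock to form before time $T$. Shocks are familiar from FBSDEs with degenerate noise, see Carmona and Delarue [10]. Here they are produced by the dimension. The shock travels to the origin, as in the focusing problem of Aronson and Graveleau [3] for the porous medium equation. Ellipticity eventually smooths it out, but we prove that it survives down to the radius $\exp(-e^{cd})$.

Section 2 fixes the setting and Section 3 states the main results. Section 4 gives an elementary example in which the deep BSDE loss misleads. Section 5 contains the proofs, and Section 6 treats averaged values. Two computations are deferred to the appendices.

## 2 General Setting and Standing Assumptions

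**Assumption 2.1.** The horizon $T>0$ is fixed. The function $\sigma\colon[-1,1]\to(0,\infty)$ is smooth and not constant. It is extended continuously to $\mathbb R$ by constants.

Put $H_\sigma=\max_{[-1,1]}|\sigma'|$ and $a=\sigma^2/2$. Fix $\lambda>0$ and $\Lambda\ge1$ with $\lambda\le a\le\Lambda$. Let $C_b^\infty$ denote the smooth functions that are bounded together with each of their derivatives. For $\kappa>0$ define

$$\mathcal G_d(\kappa)=\big\{g\in C_b^\infty(\mathbb R^d):\ |g|\le1,\ H_\sigma\sqrt{dT}\,\sup|\nabla g|\le\kappa\big\}.$$

The constants $c,C>0$ may change from line to line. They depend only on $\sigma$, $T$ and $\kappa$, and never on $d$. We write $B_r$ for the centered ball of radius $r$ and $\gamma_s$ for the Gaussian measure $\mathcal N(0,sI)$.

We use the following classical facts ([18, Chapter V, Theorem 8.1] with Schauder estimates, and [19]). For $g\in C_b^\infty$ with $|g|\le 1$, the problem

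$$v_t=a(v)\Delta v,\qquad v(0,\cdot)=g, \tag{3}$$

has a unique solution that belongs to $C_b^\infty([0,t]\times\mathbb R^d)$ for every $t$. It takes values in $[\inf g,\sup g]$. With the decoupling field $u(t,x)=v(T-t,x)$, the unique solution of (1) satisfies

$$Y_t=u(t,X_t),\qquad Z_t=\sigma(Y_t)\nabla u(t,X_t).$$

We write $Y_0(g)=v(T,0)$.

**Remark 2.2 (Comparison).** Let $D\subseteq\mathbb R^d$ be open, and let $w$ be bounded and smooth with $w\le v$ on the parabolic boundary of $(0,t]\times D$. If $w_t\le a(w)\Delta w$ at all points where $w>v$, then $w\le v$. Indeed, at these points

$$(w-v)_t\le a(w)\Delta(w-v)+\mathrm{Lip}(a)\sup|\Delta v|\,(w-v),$$

and the linear maximum principle applies. The same holds with all inequalities reversed.

## 3 Approximation Below and Above the Threshold

An *algorithm with $N$ evaluations* knows $\sigma$ and $T$. It chooses $N$ points one after the other, each depending measurably on a random seed and on the earlier answers. At each point it receives the value of $g$ and all derivatives of $g$. It then returns a real number. All other operations are free of charge.

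Let $N(\varepsilon,d,\kappa)$ be the smallest $N$ for which some algorithm, for every $g\in\mathcal G_d(\kappa)$, returns $Y_0(g)$ up to an error $\varepsilon$ with probability at least $2/3$.

**Theorem 3.1.**

(a) *If $\kappa<1$, then $N(\varepsilon,d,\kappa)\le\exp(C\log^2(1/\varepsilon))$ for all $d$ and all $\varepsilon\le1/2$.*

(b) *If $\kappa>1$, there is $\varepsilon_0>0$ such that, for all large $d$ and all $\varepsilon\in[e^{-d/2},\varepsilon_0]$,*

$$\exp(e^{cd})\le N(\varepsilon,d,\kappa)\le\exp(e^{Cd}).$$

*The lower bound already holds for radial $g$.*

The deep BSDE method chooses $\eta=(y_0,\rho)$, where $y_0\in\mathbb R$ and $\rho$ is a bounded Lipschitz function, and considers the forward system

$$X^\eta_t=\int_0^t\sigma(Y^\eta_s)\,dW_s,\qquad Y^\eta_t=y_0+\int_0^tZ^\eta_s\,dW_s,\qquad Z^\eta_s=\rho(s,X^\eta_s).$$

Its loss is $\mathcal L(\eta)=\mathbb E|Y^\eta_T-g(X^\eta_T)|^2$. The loss $\mathcal L(\eta,\pi)$ of the Euler scheme on a grid $\pi$ tends to $\mathcal L(\eta)$ as $|\pi|\to0$.

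**Theorem 3.2.**

(a) *If $\kappa<1$, then for all $d$, all $g\in\mathcal G_d(\kappa)$ and all $\eta$,*

$$|y_0-Y_0|^2+\mathbb E\int_0^T|Z^\eta_t-Z_t|^2\,dt\le\frac{\mathcal L(\eta)}{(1-\kappa)^2}.$$

(b) *If $\kappa>1$, there is $\varepsilon_0>0$ such that, for all large $d$, some $g\in\mathcal G_d(\kappa)$ and some $\eta$ satisfy*

$$\mathcal L(\eta)\le\exp(-e^{cd})\qquad\text{and}\qquad|y_0-Y_0|\ge\varepsilon_0.$$

*For the same $g$, there is a point $x$ with $|x|\le\exp(-e^{cd})$ and $|u(0,x)-u(0,0)|\ge3\varepsilon_0$.*

Both parts (a) are short consequences of Antonelli's contraction. They are included because they locate the threshold.

**Remark 3.3.**

(i) Theorem 3.1(b) applies to every architecture, loss function and optimizer that accesses $g$ through evaluations. It also applies to regression and multilevel Picard methods.

(ii) For each fixed $j$, the directional derivatives of order $j$ of the hard data are $O(d^{-j/2})$. For semilinear heat equations, such data can be handled at polynomial cost [8].

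(iii) The substitution $x\mapsto x/\sqrt d$ turns the diffusion matrix into $d^{-1/2}\sigma(y)I$. Its Lipschitz constant in the Frobenius norm, its condition number and the Lipschitz constant of $g$ are then all bounded in $d$.

(iv) Theorem 3.2(b) shows that the gradient bound for the decoupling field in [12], and the bound assumed in [5], can be doubly exponential in $d$.

(v) A feed-forward network with $1$-Lipschitz activation and $S$ weights of modulus at most $B$ has Lipschitz constant at most $(1+B)^S$. If it approximates the function $u(0,\cdot)$ of Theorem 3.2(b) uniformly on $B_1$ up to $\varepsilon_0$, then $S\log(1+B)\ge e^{cd}$.

(vi) These are worst-case statements, and they do not say that any particular benchmark is hard. We do not treat $\kappa=1$, and we prove no upper bound matching Theorem 3.2(b).

## 4 An Example

Let $\kappa>1$. We construct a profile $G$, independent of $d$, which is used again in Section 5.

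Choose $y_*\in(-1,1)$ with $\kappa|\sigma'(y_*)|>H_\sigma$. Replacing $(\sigma(y),g)$ by $(\sigma(-y),-g)$ if necessary, we assume $\sigma'(y_*)>0$. Choose $L$ with

$$\frac{\sigma(y_*)}{\sigma'(y_*)}<L<\frac{\kappa\,\sigma(y_*)}{H_\sigma}.$$

For $\ell\in(0,\frac12]$ put

$$y_\pm=y_*\pm2\ell,\qquad k=\frac{a'}{a}=\frac{2\sigma'}\sigma,\qquad k_0=\min_{[y_-,y_+]}k,\qquad R_0=1+2\ell k_0 .$$

By continuity, we can fix $\ell$ so small that $y_\pm\in(-1,1)$ and

$$k_0L>2,\qquad R_0<2,\qquad H_\sigma LR_0<\kappa\,\sigma(y_-). \tag{4}$$

Since $L(R_0-1)>4\ell$, there is a smooth function $G$ with

$$G=y_-\text{ on }[0,1],\qquad G=y_+\text{ on }[R_0,\infty),\qquad 0\le G'\le L,\qquad G'=L\text{ where }|G-y_*|\le\ell. \tag{5}$$

**Example 4.1.** We have $\sigma(y_+)/\sigma(y_-)\ge e^{2\ell k_0}>R_0$. Choose $b$ with $\sigma(y_-)<b<\sigma(y_+)/R_0$, and let $g(x)=G\big(|x|/(b\sqrt{dT})\big)$. By (4), $g\in\mathcal G_d(\kappa)$.

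For $\eta_\pm=(y_\pm,0)$, the Euler scheme on any grid ends at $(\sigma(y_\pm)W_T,\,y_\pm)$. By the exponential concentration of $|W_T|/\sqrt{dT}$ at $1$, we have $g(\sigma(y_\pm)W_T)=y_\pm$ outside an event of probability $e^{-cd}$. Hence, for large $d$,

$$\mathcal L(\eta_\pm,\pi)\le e^{-cd}\qquad\text{for every grid }\pi .$$

At least one of the two initial values differs from $Y_0$ by $2\ell$ or more.

Thus the factor in front of the loss in the estimate of [5] is at least exponential in $d$, however small the bounds imposed on $\rho$ are. With polynomially many sample paths, the empirical losses of both $\eta_+$ and $\eta_-$ are exactly zero with probability tending to one.

## 5 Proof of Theorems 3.1 and 3.2

### 5.1 The Weakly Coupled Case

*Proof of Theorem 3.2(a).* Let $e=\|Y^\eta_T-Y_T\|_{L^2}$, so that $e^2$ is the left-hand side of the claim. As $Y^\eta-Y$ is a martingale, Itô's isometry gives $\|X^\eta_T-X_T\|_{L^2}\le H_\sigma\sqrt{dT}\,e$. Hence $e\le\mathcal L(\eta)^{1/2}+\kappa e$. ∎

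*Proof of Theorem 3.1(a).* Fix an integer $M\ge2$ and let $t_i=iT/M$. We define random variables $\Xi_j$ as functions of the increments $\Delta W_i=W_{t_{i+1}}-W_{t_i}$ and of independent auxiliary randomness. Put $\Xi_0=0$ and

$$\Xi_{j+1}=g\Big(\sum_{i=0}^{M-1}\sigma(\hat Y_i)\,\Delta W_i\Big).$$

Here $\hat Y_i$ is the mean of $M$ copies of $\Xi_j$ that share the increments before $t_i$ and use fresh randomness otherwise.

Let $e_j=\|\Xi_j-Y_T\|_{L^2}$. Since $|\Xi_j|\le1$, we have $\|\hat Y_i-Y_{t_i}\|_{L^2}\le e_j+M^{-1/2}$. Since $Y$ is a martingale bounded by $1$,

$$\frac1T\sum_i\int_{t_i}^{t_{i+1}}\mathbb E|Y_t-Y_{t_i}|^2\,dt\le\frac1M.$$

Itô's isometry therefore gives $e_{j+1}\le\kappa(e_j+2M^{-1/2})$.

The mean of $M$ independent copies of $\Xi_j$ thus approximates $Y_0$ with $L^2$-error at most $\kappa^j+2M^{-1/2}/(1-\kappa)$. It uses at most $M^{2j+1}$ values of $g$. Choose $j\le C\log(1/\varepsilon)$ and $M\le C\varepsilon^{-2}$ such that this error is at most $\varepsilon/2$, and apply Chebyshev's inequality. ∎

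### 5.2 The Focusing Front

In Sections 5.2 and 5.3, $\kappa>1$, the dimension is large, and $v$ solves (3) with initial value $G(|x|)$. We rescale to the horizon $T$ at the end.

The solution is radial, and we write $v(t,r)$ with $r=|x|$. The function $\partial_1v$ solves a linear parabolic equation with bounded coefficients on $\{x_1>0\}$. It vanishes on the boundary and is initially nonnegative and not identically zero. By the strong maximum principle,

$$v_r(t,r)>0\qquad\text{for }t,r>0. \tag{6}$$

The central estimate says that the front is still steep at a doubly exponentially small radius.

**Proposition 5.1.** *There is $\varepsilon_1\in(0,\frac14]$, independent of $d$, and for each large $d$ there is $r_0\in(0,\exp(-e^{cd})]$, such that*

$$r\,v_r(t,r)\ge1\qquad\text{whenever }t\ge0,\quad 4r_0\le r\le16r_0,\quad |v(t,r)-y_*|\le\varepsilon_1.$$

We bound $rv_r$ from below by a function of $v$ and $r$, a device also used by Friedman and McLeod [14]. Its advantage is that the position of the front, which is unstable at small scales, need not be known.

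Put $n=d-2$ and $\xi=\log r$. Fix $h\in(2/k_0,L)$, and let

$$\theta=\frac{\ell^2}{4L},\qquad m_0=\frac{\theta(L-h)}2.$$

Since $k_0h>2$, we can fix $\mu\in(0,\frac1{10})$ such that $k_1:=k_0(1-3\mu)-4\mu$ is positive and

$$2(1-\mu)\sqrt{k_1h(2-\mu)}>4+12\mu. \tag{7}$$

Let $K=150/(m_0\mu^4)$. None of these constants depends on $d$. Now define

$$p=1+\frac Kn,\qquad\beta=6(1-\mu)^{n/K},\qquad r_0=\exp\Big(-\frac{m_0}{4\beta}\Big),$$

so that $r_0\le\exp(-e^{cd})$, and

$$M(\xi)=\Big(\theta r^2+\frac1{\mu n}\Big)^{-1},\qquad m(\xi)=m_0\Big(1-\frac{r_0}r\Big)+\beta\xi+h\theta r^2,$$

$$q(y,\xi)=m(\xi)-(y-y_*)^2,\qquad\Phi(y,\xi)=M(\xi)\,q(y,\xi)^p\quad\text{where }q\ge0.$$

For large $d$ we have $\beta\le m_0$ and $h\theta r_0^2<m_0/4$. The definitions then give

$$m<\theta L\max(1,r^2)\le\ell^2\ \ (r\le2),\qquad m<0\ \ (r\le r_0),\qquad m+m_\xi\ge\tfrac34m_0\ \ (r\ge r_0). \tag{8}$$

**Lemma 5.2.** *For large $d$, at all points with $r\le2$ and $q>0$,*

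$$\mathcal N:=\Phi^2\Phi_{yy}+2\Phi\Phi_{y\xi}+\Phi_{\xi\xi}+n\Phi_\xi+\big(k(y)\Phi-2\big)\big(\Phi\Phi_y+\Phi_\xi+n\Phi\big)>0.$$

*Proof.* See Appendix A. ∎

*Proof of Proposition 5.1.* Let $P=v_\xi=rv_r$. Equation (3) and its derivative in $\xi$ read

$$v_t=a(v)e^{-2\xi}(P_\xi+nP),\qquad P_t=a(v)e^{-2\xi}\big[P_{\xi\xi}+nP_\xi+(k(v)P-2)(P_\xi+nP)\big].$$

Fix $t'>0$ and let

$$S=\{(t,r):\ 0\le t\le t',\ 0<r\le2,\ q(v(t,r),\xi)\ge0\}.$$

By (8), $S$ is compact and $|v-y_*|\le\ell$ on $S$. We claim that $P>\Phi(v,\xi)$ on $S$.

At points of $S$ with $t=0$, (5) gives $r>1$ and $P\ge L$, whereas $\Phi\le Mm<L$ by (8). Next, comparison with the harmonic function $y_+-4\ell(R_0/r)^n$ on $\{r>R_0\}$ gives $v(t,2)>y_*+\ell$ for large $d$. So $S$ contains no point with $r=2$.

Suppose that the claim fails, and take a point of $S$ with $P\le\Phi$ and minimal time. This time is positive, so (6) gives $\Phi>0$ and hence $q>0$. Therefore $S$ contains a backward space-time neighborhood of the point. At the point we thus have $\partial_t(P-\Phi(v,\xi))\le0$ and

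$$P=\Phi,\qquad P_\xi=\Phi\Phi_y+\Phi_\xi,\qquad P_{\xi\xi}\ge\Phi^2\Phi_{yy}+2\Phi\Phi_{y\xi}+\Phi_{\xi\xi}+\Phi_yP_\xi.$$

Inserting these relations gives

$$\partial_t\big(P-\Phi(v,\xi)\big)=P_t-\Phi_yv_t\ge a(v)e^{-2\xi}\mathcal N>0,$$

a contradiction. The claim follows.

Let $\varepsilon_1=\sqrt{m_0}/2$. For $4r_0\le r\le16r_0$ we have $m\ge m_0/2$ and $M\ge\mu n/2$. If also $|v-y_*|\le\varepsilon_1$, then $q\ge m_0/4$. For large $d$ we have $p\le2$, and hence $P\ge(\mu n/2)(m_0/4)^2\ge1$. ∎

We next locate the time at which the front arrives. By (4), we can fix $\tau_0$ with

$$R_0^2/\sigma(y_-)^2<\tau_0<\kappa^2/(H_\sigma L)^2.$$

**Lemma 5.3.** *There is $c_1>0$ such that, with $t_1=c_1/d$, we have $|\Delta v|\le Cd$ for $t\le2t_1$. Moreover, there is $t_*\in(t_1,\tau_0/d]$ with*

$$v(t_*,0)\le y_*-\varepsilon_1,\qquad v(t_*,16r_0)\ge y_*+\varepsilon_1,\qquad v(t_*+r_0^2,0)\ge y_*. \tag{9}$$

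*Proof.* The function $f=v_t$ solves $f_t=a(v)\Delta f+k(v)f^2$, and $|f(0,\cdot)|\le Cd$. Comparison with an ODE gives $|f|\le Cd$ on $[0,2c_1/d]$ for small $c_1$. After decreasing $c_1$, we also have $|v(t,\cdot)-v(0,\cdot)|\le\ell$ on this interval.

We claim that, for $\vartheta<1$, $t\ge0$ and $s>0$,

$$r^2\le\vartheta\,d\,\sigma(y_-)^2s\quad\Longrightarrow\quad v(t+s,0)\ge v(t,r)-\frac{C}{(1-\vartheta)^2d}. \tag{10}$$

Indeed, $v(t+s,0)=\mathbb E\,v(t,X_s)$, where $X$ is the forward process for the horizon $t+s$. By Itô's formula,

$$|X_s|^2\ge d\,\sigma(y_-)^2s+2\int_0^s\sigma(Y)X\cdot dW,$$

and the last term has variance at most $8\Lambda^2ds^2$. Chebyshev's inequality and (6) give (10).

Applying (10) with $t=0$, $s=\tau_0/d$ and $r=R_0$ yields $v(\tau_0/d,8r_0)>y_*$. Also $v(t_1,8r_0)\le y_-+\ell<y_*$. Hence $v(t_*,8r_0)=y_*$ for some $t_*\in(t_1,\tau_0/d]$. Since $\varepsilon_1<\log2$, Proposition 5.1 and (6) give the first two inequalities in (9). The third follows from (10) with $t=t_*$, $s=r_0^2$, $r=16r_0$ and $\vartheta=\frac12$. ∎

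Parabolic scaling converts this jump in time into sensitivity to the data. Let $\nu^2=1+r_0^2/t_*$. Then $v^+(t,x)=v(\nu^2t,\nu x)$ solves (3) with the initial profile $G^+(r)=G(\nu r)$. Since $LR_0(\nu-1)\le Cdr_0^2\le r_0$,

$$0\le G^+-G\le r_0,\qquad G^+=G\text{ on }[R_0,\infty),\qquad v^+(t_*,0)\ge y_*\ge v(t_*,0)+\varepsilon_1. \tag{11}$$

### 5.3 Hiding the Perturbation

A single exact evaluation distinguishes $G^+$ from $G$. We therefore replace $G^+$ by perturbations that have the same effect but are supported on very thin shells.

Let $\delta=r_0^{1/d^2}$, so that still $\delta\le\exp(-e^{cd})$. Fix a smooth $\chi\colon\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $1\le j\le\lfloor1/(5\delta)\rfloor$ put

$$R_j=3+5j\delta,\qquad G_j(r)=G(r)+\delta^d\,\chi\Big(\frac{r-R_j}\delta\Big).$$

These perturbations have disjoint supports, and $|G_j|\le1$ and $|G_j'|\le L$. Let $v_j$ solve (3) with initial value $G_j(|x|)$.

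**Lemma 5.4.** *For large $d$ and every $j$, we have $v_j(t_*,0)\ge y_*$.*

*Proof.* By (11) and comparison, it suffices to show that $z=v_j-v^+$ is nonnegative at time $t_1$. By Lemma 5.3, $z$ satisfies on $[0,t_1]$ a linear equation

$$z_t=A\Delta z+bz,\qquad A=a(v_j)\in[\lambda,\Lambda],\qquad|b|\le C_1d.$$

Let $Q=\Lambda d/(2\lambda)$. For $|x_0|=R_j$ define

$$\zeta(t,x)=\delta^de^{-C_1dt}\Big(\frac{\delta^3}{t+\delta^3}\Big)^Q\exp\Big(-\frac{|x-x_0|^2}{4\lambda(t+\delta^3)}\Big)-2r_0e^{C_1dt}.$$

Differentiation shows that $\zeta_t\le A\Delta\zeta+b\zeta$.

For $|x-x_0|\le\delta$ we have $z(0,x)=\delta^d\ge\zeta(0,x)$. Elsewhere, $z(0,x)\ge-r_0\ge\zeta(0,x)$, because $e^{-1/(4\lambda\delta)}\le\delta^{d^2}=r_0$. Hence $z\ge\zeta$ for $t\le t_1$.

If either $x=x_0$ and $t\le t_1$, or $|x|\le R_j$ and $t=t_1$, then

$$\zeta(t,x)\ge e^{-Cd}\delta^{d+3Q}-C\delta^{d^2}>0$$

for large $d$. As $x_0$ was arbitrary, $z\ge0$ on $[0,t_1]\times\partial B_{R_j}$ and on $\{t_1\}\times B_{R_j}$. Outside $B_{R_j}$ we have $z(0,\cdot)\ge0$ by (11), so the maximum principle gives $z\ge0$ there as well. ∎

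The next lemma is the standard averaging argument that goes back to Bakhvalov [4].

**Lemma 5.5.** *Let $\mathcal S$ be a real functional on a class of functions. Let $g$ be a fixed element and $\tilde g$ a random element of the class, with $|\mathcal S(\tilde g)-\mathcal S(g)|>2\varepsilon$ almost surely. Suppose that $\mathbb P(x\in\operatorname{supp}(\tilde g-g))\le\varpi$ for every $x$. Then an algorithm that has error at most $\varepsilon$ with probability at least $2/3$ on the whole class needs $N\ge1/(3\varpi)$ evaluations.*

*Proof.* Run the algorithm on $g$ and on $\tilde g$ with the same seed, independent of $\tilde g$. The points chosen for $g$ are independent of $\tilde g$. With probability at least $1-N\varpi$, none of them lies in $\operatorname{supp}(\tilde g-g)$. The two runs then coincide, so at most one of them succeeds. Hence $\frac23+\frac23\le1+N\varpi$. ∎

*Proof of the lower bound in Theorem 3.1(b) and of Theorem 3.2(b).* Put $\varepsilon_0=\varepsilon_1/3$ and $\varsigma=\sqrt{t_*/T}$. By Lemma 5.3, $\varsigma$ is of order $d^{-1/2}$. Let

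$$g(x)=G(\varsigma|x|),\qquad g_j(x)=G_j(\varsigma|x|),\qquad g^+(x)=G^+(\varsigma|x|).$$

Since $H_\sigma\sqrt{dT}\,L\varsigma\le H_\sigma L\sqrt{\tau_0}<\kappa$, the functions $g$ and $g_j$ belong to $\mathcal G_d(\kappa)$. By scaling, (11) and Lemma 5.4,

$$Y_0(g)\le y_*-3\varepsilon_0,\qquad Y_0(g_j)\ge y_*,\qquad Y_0(g^+)\ge y_*.$$

Lemma 5.5 with a uniformly random index $j$ gives

$$N(\varepsilon_0,d,\kappa)\ge\tfrac13\lfloor1/(5\delta)\rfloor\ge\exp(e^{cd}).$$

Now let $u^+$ be the decoupling field for $g^+$, and take $\eta=(Y_0(g^+),\,\sigma(u^+)\nabla u^+)$. Then $(X^\eta,Y^\eta,Z^\eta)$ solves (1) with terminal function $g^+$. By (11), $|Y^\eta_T-g(X^\eta_T)|\le r_0$ almost surely. So the loss for $g$ is at most $r_0^2$, while $y_0-Y_0(g)\ge3\varepsilon_0$. The last claim of Theorem 3.2(b) follows from (9) with $|x|=16r_0/\varsigma$. ∎

### 5.4 The Upper Bound

We show that $v(T,0)$ is close to its average over a doubly exponentially short time interval, and that time integrals of $v$ depend stably on $g$.

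Let $\varphi(y)=\int_0^yds/a(s)$. If $v$ solves (3), then $V=\varphi(v)$ solves

$$V_t=\operatorname{div}(A\nabla V),\qquad\lambda\le A\le\Lambda, \tag{12}$$

with $A=a(v)\in C_b^\infty$. We need Nash's continuity theorem [20] for (12) with control of the dimension. Call a function *positive* if it belongs to $C_b^\infty$ and has a positive infimum.

**Lemma 5.6.** *There are $\theta_0\in(0,\frac12]$ and $C$, depending only on $\lambda$ and $\Lambda$, with the following properties.*

(a) *Every positive subsolution $S$ of (12) satisfies*

$$S(t+\tau,x)\le\exp\Big(Cd+\frac{|x|^2}{8\Lambda\tau}\Big)\|S(t,\cdot)\|_{L^2(\gamma_{4\Lambda\tau})}.$$

(b) *Every positive solution $V$ of (12) on $[0,2]\times\mathbb R^d$ satisfies*

$$V\ge e^{-Cd}\,\|V(0,\cdot)\|_{L^{\theta_0}(\gamma_1)}\qquad\text{on }\mathcal Q=[1,2]\times B_{\sqrt d}.$$

*Proof.* See Appendix B. ∎

By adding small constants, both estimates extend to nonnegative solutions in $C_b^\infty$.

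**Lemma 5.7.** *There is $h_d\in[T\exp(-e^{Cd}),T]$ such that every solution of (3) with $|g|\le1$ satisfies*

$$|v(t,0)-v(T,0)|\le Ce^{-d}\qquad\text{for }T-h_d\le t\le T.$$

*Proof.* Let $U\in C_b^\infty$ solve (12) on $[0,2]\times\mathbb R^d$ with values in $[0,1]$. Suppose that $\underline u\le U(0,\cdot)\le\overline u$ on $B_{R\sqrt d}$, where $R\ge2$ and $\underline u,\overline u\in[0,1]$. Let $S$ solve (12) with a smooth initial value between the indicators of $\{|x|\ge R\sqrt d\}$ and $\{|x|\ge R\sqrt d/2\}$. Lemma 5.6(a) and the Gaussian tail bound give $S\le e^{Cd-cR^2d}$ on $\mathcal Q$.

The solutions $U-\underline u+S$ and $\overline u-U+S$ are nonnegative. At time $0$, one of them is at least $(\overline u-\underline u)/2$ on a set of $\gamma_1$-measure at least $1/2$. By Lemma 5.6(b), it is at least $\varrho(\overline u-\underline u)$ on $\mathcal Q$, where $\varrho=e^{-Cd}$ does not depend on $R$. Fix $R$, independent of $d$, so large that $2S\le\varrho e^{-d}$ on $\mathcal Q$. Then

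$$\operatorname{osc}_{\mathcal Q}U\le(1-\varrho)(\overline u-\underline u)+\varrho e^{-d}.$$

Now let $U$ be the affine image of $\varphi(v)$ obtained by mapping $\varphi([-1,1])$ onto $[0,1]$. Let $\omega_j$ be its oscillation on $[T-s_j^2,T]\times B_{s_j\sqrt d}$, where $s_j=\sqrt TR^{-j}$. Rescaling the last inequality gives $\omega_{j+1}\le(1-\varrho)\omega_j+\varrho e^{-d}$. Hence $\omega_j\le2e^{-d}$ for $j=\lceil d/\varrho\rceil$, and we take $h_d=s_j^2$. ∎

**Lemma 5.8.** *Let $v$ and $\tilde v$ solve (3) with data $g$ and $\tilde g$. If $|g-\tilde g|\le\epsilon(1+|x|^2)$, then*

$$\Big|\int_0^t(v-\tilde v)(s,0)\,ds\Big|\le\frac\Lambda\lambda\,\epsilon\,t\,(1+d\Lambda t).$$

*Proof.* Put $w=\int_0^t(v-\tilde v)\,ds$ and $f=\varphi(g)-\varphi(\tilde g)$. Then $\Delta w+f=\varphi(v)-\varphi(\tilde v)$. Hence $w_t=\tilde A(\Delta w+f)$ with $\tilde A\in[\lambda,\Lambda]$, and $w(0,\cdot)=0$. As $|f|\le(\epsilon/\lambda)(1+|x|^2)$, the functions $\pm(\Lambda/\lambda)\epsilon t(1+|x|^2+d\Lambda t)$ are a supersolution and a subsolution of this linear equation. ∎

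*Proof of the upper bound in Theorem 3.1(b).* Let $\epsilon=h_de^{-2d}$ and $H=\kappa/(H_\sigma\sqrt T)$. Evaluate $g$ on an $\epsilon/(2H)$-net of the ball of radius $\sqrt{2/\epsilon}$. Such a net exists with at most $(C\epsilon^{-3/2})^d\le\exp(e^{Cd})$ points. Return $Y_0(\tilde g)$ for any $\tilde g\in\mathcal G_d(\kappa)$ with the observed values.

Then $|g-\tilde g|\le\epsilon(1+|x|^2)$ everywhere. Averaging over $[T-h_d,T]$ and using Lemmas 5.7 and 5.8, we obtain

$$|Y_0(g)-Y_0(\tilde g)|\le Ce^{-d}+Cd\,\epsilon/h_d\le e^{-d/2}$$

for large $d$. ∎

## 6 The Curse of Dimensionality for Averaged Values

The hard instances of Section 5 focus at the very point where the solution is requested. Lemma 5.8 shows that time averages of (3) do not have this sensitivity. One might therefore hope that strongly coupled equations become tractable if only averaged accuracy is required. This fails as soon as the coupling acts on only half of the coordinates.

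Let $d=2n$ and $x=(x',x'')\in\mathbb R^n\times\mathbb R^n$. Replace the diffusion matrix in (1) by $\operatorname{diag}(I_n,\sigma(y)I_n)$. The PDE becomes

$$v_t=\tfrac12\Delta'v+a(v)\Delta''v,\qquad v(0,\cdot)=g. \tag{13}$$

Existence, uniqueness and Remark 2.2 remain valid. For $\tau>0$ define

$$\mathcal A_\tau(g)=\frac1T\int_0^T\!\!\int v(t,x)\,\gamma_\tau(dx)\,dt.$$

**Theorem 6.1.** *There are $\tau,\kappa,\varepsilon_0,c>0$, depending only on $\sigma$ and $T$, such that the following holds for all large even $d$. Every algorithm that computes $\mathcal A_\tau$ on $\mathcal G_d(\kappa)$ up to an error $\varepsilon_0$ with probability at least $2/3$ needs at least $e^{cd}$ evaluations.*

The same bound follows for the approximation of $v$ in $L^1(T^{-1}dt\otimes\gamma_\tau)$. The proof rests on a difference of speeds. A front that is radial in $x''$ moves with the harmonic mean of $a$. A front that is strongly tilted in a hidden direction of $x'$ moves with nearly the arithmetic mean, and overtakes it.

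*Proof. Step 1: Profiles.* As in Section 4, we may assume that $a'>0$ on an interval $[y_-,y_+]\subset(-1,1)$. Choose $b_0<b_1$ strictly between the harmonic and the arithmetic mean of $a$ on this interval. Put

$$I_0=[y_-+\epsilon,\,y_++\epsilon],\qquad I_1=[y_--\epsilon,\,y_+-\epsilon].$$

Fix $0<\epsilon<(y_+-y_-)/4$ so small that $a'>0$ on $I_0\cup I_1\subset(-1,1)$, the harmonic mean $a_0$ of $a$ on $I_0$ is below $b_0$, and the arithmetic mean $a_1$ on $I_1$ is above $b_1$.

Let $\Phi_i$ vanish at the left end of $I_i$, with

$$\Phi_0'=a_0/a-1,\qquad\Phi_1'=a_1-a.$$

Each $\Phi_i$ is strictly concave and vanishes at both ends of $I_i$. Let $U_i'=\Phi_i(U_i)$ with $U_0(0)=y_+$ and $U_1(0)=y_-$. Then $U_i$ maps $\mathbb R$ increasingly onto the interior of $I_i$.

*Step 2: Data.* The parameters $\tau$, $\mu$ and $p$ will be fixed below, in this order and independently of $n$. For a unit vector $e\in\mathbb R^n$, put

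$$\delta=\frac{(b_1-b_0)T}9,\qquad s_0=\frac\tau2+b_0T+2\delta,\qquad s=\frac{|x''|^2}{2n},\qquad\phi=\frac{p\,e\cdot x'}{\sqrt n}-\frac{\mu|x'|^2}{2n}.$$

Then

$$\Delta''s=1,\qquad n|\nabla s|^2=2s,\qquad\Delta'\phi=-\mu,\qquad n|\nabla\phi|^2=p^2-2\mu\phi.$$

Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define

$$g_0=y_-+(y_+-y_-)\,\chi\Big(\frac{s-s_0}\delta\Big),\qquad g_e=g_0+(y_+-g_0)\,\chi\Big(\frac\phi\delta-1\Big).$$

Their gradients are $O(n^{-1/2})$, so they belong to $\mathcal G_d(\kappa)$ for a $\kappa$ independent of $d$. The corresponding solutions of (13) satisfy $y_-\le v_0\le v_e\le y_+$.

*Step 3: An upper barrier for $v_0$.* Let $\psi_0=s-s_0+b_0t$ and $w_0=U_0(n\psi_0/\tau)$. Then $w_0(0,\cdot)\ge g_0$. With $a$, $\Phi_0$ and $\Phi_0'$ evaluated at $w_0$,

$$a\Delta''w_0-\partial_tw_0=\frac n\tau\Phi_0\Big[a_0-b_0+a\Phi_0'\,\frac{2(\psi_0+b_0(T-t)+2\delta)}\tau\Big].$$

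By Remark 2.2, only points with $\psi_0<0$ matter. For $-1\le\psi_0<0$, the last term in the bracket is at most $C/\tau$. For $\psi_0<-1$ and large $n$, we have $\Phi_0'(w_0)>0$, so the same bound holds. Here $C$ does not depend on $\tau$. Fix $\tau$ with $C/\tau<b_0-a_0$. Then $v_0\le w_0$ on $[0,T]\times\mathbb R^d$.

*Step 4: A lower barrier for $v_e$.* Let $\mu=\min(1,\,a_1-b_1,\,\delta/\tau)$. On $D=\{s<2(s_0+\delta)\}$ define

$$\psi_1=s-s_0-3\delta+\phi+b_1t,\qquad w_1=U_1(2n\psi_1/p^2).$$

If $\psi_1>0$ at $t=0$, then $s>s_0+\delta$ or $\phi>2\delta$, and so $g_e=y_+$. Hence $w_1(0,\cdot)\le g_e$. Comparison on $\{s>s_0+\delta\}$ with the harmonic function

$$y_+-(y_+-y_-)\big((s_0+\delta)/s\big)^{(n-2)/2}$$

gives $v_e\ge y_+-\epsilon>w_1$ on $\partial D$ for large $n$. Moreover,

$$\tfrac12\Delta'w_1+a\Delta''w_1-\partial_tw_1=\frac{2n}{p^2}\Phi_1\Big[a_1-b_1-\frac\mu2+\Phi_1'\,\frac{4as-2\mu\phi}{p^2}\Big].$$

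Only points with $\psi_1>0$ matter. On $[0,T]\times D$, both $s$ and $\phi-\psi_1$ are bounded independently of $p$ and $n$. For $0<\psi_1\le1$, the last term in the bracket is therefore at least $-C/p^2$. For $\psi_1>1$ and large $n$, we have $\Phi_1'(w_1)<0$, so the same bound holds. Fix $p$ with $C/p^2<(a_1-b_1)/2$. Then $v_e\ge w_1$ on $[0,T]\times D$.

*Step 5: Conclusion.* Under $\gamma_\tau$, we have $s\to\tau/2$ and $\phi\to-\mu\tau/2$ in probability. So the set

$$E=\{|s-\tau/2|\le\delta,\ \phi\ge-\delta\}\subset D$$

has measure tending to one. On $[T-\delta/b_1,T]\times E$ we have $\psi_0\le-\delta$ and $\psi_1\ge\delta$. By Steps 3 and 4, $v_e-v_0\ge(y_+-y_-)/2$ there for large $n$. As $v_e\ge v_0$ everywhere,

$$\mathcal A_\tau(g_e)-\mathcal A_\tau(g_0)>2\varepsilon_0$$

for some $\varepsilon_0>0$ independent of $n$ and $e$.

If $x\in\operatorname{supp}(g_e-g_0)$, then $\phi\ge\delta$. By the inequality of arithmetic and geometric means, this forces $e\cdot x'/|x'|\ge\sqrt{2\delta\mu}/p$. For fixed $x$ and $e$ uniform on the sphere, this event has probability at most $e^{-cn}$. Lemma 5.5 completes the proof. ∎

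## Appendix A: Proof of Lemma 5.2

We use the notation of Section 5.2. Let $d$ be so large that $p\le2$ and $\mu n\ge14$. At the given point, put

$$z=y-y_*,\qquad J=\frac{m_\xi}q,\qquad B=\frac\Phi q=Mq^{p-1},\qquad\omega=J-2zB,$$

$$\alpha=-(\log M)_\xi=2\theta r^2M=2\Big(1-\frac M{\mu n}\Big)\in(0,2).$$

By (8), $q\le1$ and $|z|\le\frac12$. Hence $0<B\le\mu n$ and $|\omega-J|\le B$. Furthermore,

$$\alpha_\xi=\alpha(2-\alpha),\qquad m_\xi=\frac{m_0r_0}r+\beta+\frac{h\alpha}M>0,\qquad m_{\xi\xi}\ge-m_\xi.$$

Let $\partial=\Phi\,\partial_y+\partial_\xi$, with the coefficient $\Phi$ frozen at the given point. The first three terms of $\mathcal N$ equal $\partial^2\Phi$. Since $\partial q=q\omega$ and $\partial^2q=m_{\xi\xi}-2\Phi^2$,

$$\partial\log\Phi=p\omega-\alpha,\qquad\partial^2\log\Phi=-\alpha(2-\alpha)+\frac{p\,m_{\xi\xi}}q-2pB\Phi-p\omega^2.$$

Also $\Phi_\xi/\Phi=pJ-\alpha$. Therefore

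$$\frac{\mathcal N}\Phi=p(p-1)\omega^2-2(\alpha+1)p\omega+2\alpha^2+\frac{p\,m_{\xi\xi}}q-2pB\Phi+n(pJ-\alpha-2)+k\Phi\,(n+p\omega-\alpha).$$

We use the bounds

$$2(\alpha+1)p\omega\le12(J+B),\qquad\frac{p\,m_{\xi\xi}}q\ge-2J,\qquad2pB\le4\mu n,\qquad n+p\omega-\alpha\ge(1-3\mu)n.$$

They give

$$\frac{\mathcal N}{n\Phi}\ge\frac{K\omega^2}{n^2}+(1-\mu)J+k_1\Phi-(4+12\mu). \tag{14}$$

The first three terms on the right are nonnegative, and $4+12\mu<6(1-\mu)$. We may therefore assume that $J<6$ and $k_1\Phi<6$. Then $q=m_\xi/J>\beta/6$, and the choice of $\beta$ gives $q^{p-1}>1-\mu$.

*Case $\alpha\ge2-\mu$.* We have $J\ge h\alpha/(Mq)$ and $\Phi\ge(1-\mu)Mq$. Hence

$$(1-\mu)J+k_1\Phi\ge2(1-\mu)\sqrt{k_1h\alpha},$$

and the right-hand side of (14) is positive by (7).

*Case $\alpha<2-\mu$.* Now $M>\mu^2n/2$. So $B\ge\mu^2n/4$ and $q=\Phi/B\le24/(k_1\mu^2n)$. Since $q>0$ forces $r>r_0$, (8) gives, for large $d$,

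$$z^2=m-q\ge\tfrac34m_0-m_\xi-q\ge\tfrac34m_0-7q\ge\tfrac14m_0.$$

It follows that $|\omega|\ge2|z|B-6\ge\sqrt{m_0}\,\mu^2n/5$ for large $d$. By the choice of $K$, the first term in (14) is then at least $6$. ∎

## Appendix B: Proof of Lemma 5.6

We differentiate weighted $L^q$-norms with a time-dependent exponent, following Gross [15] and Davies [11]. Part (b) is a version of Borell's reverse hypercontractivity [9].

For a probability density $h$, write $\mathbb E_h$ for the corresponding expectation. We use the logarithmic Sobolev inequality [15] in its Gaussian form

$$0\le\mathbb E_h\log(h/\gamma_1)\le\tfrac12\,\mathbb E_h|\nabla\log(h/\gamma_1)|^2,$$

and the following consequence of its Euclidean form:

$$\mathbb E_h\log h\le\frac s2\,\mathbb E_h|\nabla\log h|^2-\frac d2\log s\qquad(s>0).$$

All integrations by parts below are justified by the Gaussian weights and the boundedness of the derivatives.

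(a) By translation and scaling, it suffices to treat $t=0$ and $\tau=1$. The function $f=\log S$ satisfies $f_t\le\operatorname{div}(A\nabla f)+A|\nabla f|^2$. For $t\in[0,1)$ put

$$q(t)=\frac2{\sqrt{1-t}},\qquad\chi(t,x)=\frac{|x|^2}{2\Lambda\big(8-\int_0^tq\big)},\qquad F=f-\chi.$$

Then $\chi_t=\frac12\Lambda q|\nabla\chi|^2$. Let $\mathcal E=q^{-1}\log\int e^{qF}dx$ and $h=e^{q(F-\mathcal E)}$. Differentiation gives

$$\mathcal E'=\mathbb E_hF_t+\frac{q'}{q^2}\,\mathbb E_h\log h.$$

Integrating by parts and using $q\ge2$, we find

$$\mathbb E_hf_t\le\mathbb E_h\big[A\big((1-q)|\nabla F|^2+(2-q)\nabla F\cdot\nabla\chi+|\nabla\chi|^2\big)\big]\le\frac q2\,\mathbb E_h\big[\Lambda|\nabla\chi|^2-\lambda|\nabla F|^2\big].$$

So $\mathbb E_hF_t\le-\frac12\lambda q\,\mathbb E_h|\nabla F|^2$. The Euclidean inequality with $s=\lambda q/q'=2\lambda(1-t)$ yields

$$\mathcal E'\le-\frac{d\,\log(2\lambda(1-t))}{8\sqrt{1-t}}.$$

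Hence $\mathcal E(t)\le\mathcal E(0)+Cd$. As $t\to1$, we have $q\to\infty$ and $\chi\to|x|^2/(8\Lambda)$. Since $2\chi(0,x)=|x|^2/(8\Lambda)$, this proves (a).

(b) Let $\theta_0=\min\big(\frac12,\frac\lambda{16},\sqrt{\lambda/(8\Lambda)}\big)$ and fix $t'\in[\frac12,2]$. Let $q$ decrease linearly from $\theta_0$ to $-\theta_0$ on $[0,t']$, so that $|q'|\le\lambda/4$. Put

$$f=\log V,\qquad\mathcal E=\frac1q\log\int e^{qf}\,d\gamma_1,\qquad h=e^{q(f-\mathcal E)}\gamma_1,\qquad\mathcal D=\mathbb E_h|\nabla f|^2.$$

The function $\mathcal E$ extends continuously across $q=0$. Elsewhere, the Gaussian inequality gives

$$\mathcal E'=\mathbb E_h\big[A\big((1-q)|\nabla f|^2+x\cdot\nabla f\big)\big]+\frac{q'}{q^2}\,\mathbb E_h\log\frac h{\gamma_1}\ \ge\ \frac\lambda4\mathcal D-\Lambda\,\mathbb E_h|x|^2-\frac\lambda8\mathcal D.$$

Integration by parts gives $\mathbb E_h|x|^2=d+q\,\mathbb E_h[x\cdot\nabla f]$, and hence $\mathbb E_h|x|^2\le2d+q^2\mathcal D$. Thus $\mathcal E'\ge-2\Lambda d$, which means that

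$$\Big(\int V(t',\cdot)^{-\theta_0}\,d\gamma_1\Big)^{-1/\theta_0}\ge e^{-4\Lambda d}\,\|V(0,\cdot)\|_{L^{\theta_0}(\gamma_1)}.$$

Finally, $V^{-\theta_0/2}$ is a positive subsolution of (12). For $(t,x)\in\mathcal Q$, apply part (a) to it with $\tau=1/(4\Lambda)$, starting at the time $t'=t-\tau\in[\frac12,2]$. Together with the last inequality, this proves (b). ∎
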